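\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,tikz}

\title{The disjunction property and a Blok--Esakia theorem\\ in epistemic arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\HA}{\mathbf{HA}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\EA}{\mathbf{EA}}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\EMA}{\mathbf{EMA}}
\newcommand{\NS}{\mathbb{N}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\LB}{\mathcal{L}_A(\Box)}
\newcommand{\SB}{\Sigma(\mathrm{B})}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\MDP}{\mathrm{MDP}}
\newcommand{\MEP}{\mathrm{MEP}}
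\newcommand{\ECT}{\mathrm{ECT}}
\newcommand{\WMT}{\mathrm{WMT}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\itm}[2]{\langle #1 ; #2 \rangle}
\newcommand{\rz}{\mathrel{\mathbf{r}}}

\begin{document}

\maketitle

\begin{abstract}
We study the disjunction and the existence properties for epistemic arithmetic $\EA$ with Epistemic Church's Thesis $\ECT$.
First, we introduce a realizability interpretation in which a realizer is a recursively enumerable set of inference rules.
Then, we prove that $\EA + \ECT$ has the modal disjunction and existence properties for all formulas, and that it is true when $\Box$ is read as its own provability.
The two properties were previously known for arithmetical formulas.
Moreover, we axiomatize the interpretation by an extension $\EMA$ of $\EA + \ECT$, and prove a Blok--Esakia theorem for arithmetic: G\"odel's translation induces an isomorphism between the lattice of extensions of Markov's arithmetic and the lattice of extensions of $\EMA$.
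We also determine all recursively enumerable extensions of $\EMA$ having the modal disjunction property.
\end{abstract}

\section{Introduction}

Two properties are commonly taken as evidence that a theory $T$ of arithmetic is constructive.
The \textit{disjunction property} ($\DP$) says that whenever $T$ proves a disjunction of sentences, it proves one of the disjuncts.
The \textit{existence property} ($\EP$) says that whenever $T$ proves an existential sentence, it proves a numerical instance.
Kleene (\cite{Kle45}) established both for Heyting arithmetic $\HA$, and realizability with truth shows that they survive the addition of Church's thesis (see \cite{Tro73}).
Friedman (\cite{Fri75}) proved that they are equivalent for recursively enumerable (r.e.) extensions of $\HA$.
For consistent r.e.~extensions of Peano arithmetic $\PA$, Guaspari (\cite{Gua79}) proved that their restrictions $\Sigma_1$-$\DP$ and $\Sigma_1$-$\EP$ to $\Sigma_1$ formulas are both equivalent to $\Sigma_1$-soundness.

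Epistemic arithmetic $\EA$, due to Shapiro (\cite{Sha85}) and Reinhardt (\cite{Rei85,Rei86}), is $\PA$ with an $\mathbf{S4}$ operator $\Box$ for knowability.
It was designed to hold classical and constructive arithmetic in one system, and G\"odel's translation embeds $\HA$ faithfully into it (\cite{Goo84,FF86}).
The counterparts of $\DP$ and $\EP$ are the \textit{modal disjunction property} ($\MDP$) and the \textit{modal existence property} ($\MEP$), which concern theorems of the forms $\Box \varphi \lor \Box \psi$ and $\exists x \Box \varphi(x)$.
Shapiro proved that $\EA$ has both, and Friedman and Sheard (\cite{FS89}) proved that they are equivalent for its r.e.~extensions.
Kurahashi and Okuda (\cite{KO}) extended this equivalence to the base logic $\mathbf{K4}$ and characterized $\MDP$ by a soundness condition.

A principal attraction of the modal language is that it can state Church's thesis without giving up classical logic.
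\textit{Epistemic Church's Thesis} ($\ECT$) is the scheme
\[
	\Box \forall x \exists y \Box \varphi(x, y) \to \exists e \Box \forall x \exists y \bigl(\{e\}(x) = y \land \Box \varphi(x, y) \bigr).
\]
Flagg (\cite{Fla85}) proved that $\EA + \ECT$ is consistent (see also \cite{Goo86,RW16}).
If $\ECT$ is an adequate counterpart of the intuitionistic thesis, then this theory should have $\MDP$ and $\MEP$.
Halbach and Horsten (\cite{HH00}) obtained the two properties for arithmetical $\varphi$ and $\psi$.
To our knowledge, the general case has remained open.

The usual methods meet the following obstacle.
Shapiro's proof reads $\Box \varphi$ as ``$\varphi$ is true and provable in $T$''.
To verify $\ECT$ under this reading, one has to turn a $T$-proof of $\forall x \exists y \Box \varphi$ into a program whose correctness is provable in $T$.
The obvious program searches for $T$-proofs, and the obvious argument for its correctness appeals to $\MEP$ and to the soundness of $T$ itself.
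Flagg's realizability avoids provability, but it quantifies over all sets of realizers, and so it is not available inside a first-order theory.

Our first main result settles the problem (Theorems \ref{CR}, \ref{Harrop} and \ref{Sound}).
\begin{itemize}
	\item $\EA + \ECT$ has $\MDP$ and $\MEP$, and is closed under Church's rule.
	All its theorems are true when $\Box$ is read as provability in $\EA + \ECT$.
	\item The same holds if we add Reinhardt's Weak Mechanistic Thesis $\WMT$, which says that the knowable instances of a formula form an r.e.~set.
	\item A consistent r.e.~extension of either theory by modal Harrop sentences has $\MDP$ if and only if it is $\Sigma_1$-sound.
\end{itemize}

The proof uses a new realizability interpretation.
A realizer of $\varphi$, which we call a \textit{certificate}, is an r.e.~set of sound inference rules such that $\varphi$ holds for every sound machine closed under these rules.
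This idea can be written as a single scheme, the \textit{Closure Principle} $\CP$.
Our second main result concerns the theory $\EMA := \EA + \WMT + \CP$, which contains $\ECT$.
It relates $\EMA$ to Markov's arithmetic $\MA$, the standard formal system for Russian constructivism (Theorems \ref{Class} and \ref{BE}).
\begin{itemize}
	\item In $\EMA$, every formula $\Box \varphi$ is equivalent to the G\"odel translation of an intuitionistic formula.
	\item G\"odel's translation induces an isomorphism from the lattice of all extensions of $\MA$ onto the lattice of all extensions of $\EMA$.
	Under it, $\DP$ corresponds to $\MDP$, and $\EP$ to $\MEP$.
	\item The consistent r.e.~extensions of $\EMA$ having $\MDP$ are exactly the theories $\EMA + U$, where $U$ is a $\Sigma_1$-sound r.e.~extension of $\PA$.
\end{itemize}
Thus, in this setting, Shapiro's integration is exact: the $\Box$-free part of $\EMA$ is $\PA$, its boxed part is $\MA$, and the theorems of Friedman, Friedman--Sheard and Guaspari describe the same class of theories (Figure \ref{Fig1}).
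The isomorphism is an analogue, for theories, of the theorem of Blok and Esakia on propositional logics (\cite{Blo76,Esa76}).
Quantifiers are a real difficulty here, since conjunctive normal forms do not reduce a formula such as $\Box \exists x \neg \Box A(x)$ to a translated one.
In pure logic, Bezhanishvili and Carai (\cite{BC}) showed that the Blok--Esakia map is no longer an isomorphism once one individual variable is allowed.

Some ingredients have well-known predecessors.
We combine realizability with truth as in Kleene's method, and the recursion defining certificates is in the manner of Tait's computability predicates (\cite{Tai67}).
The axiomatization of our interpretation is modelled on Troelstra's for Kleene's realizability (\cite{Tro73}).
For $\EA + \WMT$, truth under the provability reading is Carlson's theorem (\cite{Car00}), whose proof stratifies knowledge by ordinals.
Alexander (\cite{Ale15}) gave a simpler stratification for a weaker system, and isolated axioms which hold for all suitably closed machines.
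Our argument uses no ordinals.

The paper proceeds as follows.
Section \ref{Sec:Th} fixes the theories.
In Section \ref{Sec:Cert}, we define certificates, and in Section \ref{Sec:Thm}, we construct them for all theorems.
The first main result is proved in Section \ref{Sec:ECT} and the second in Section \ref{Sec:EMA}.
We end with some problems.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node (DP) at (0,2.6) {$S$ has $\DP$};
\node (EP) at (7.5,2.6) {$S$ has $\EP$};
\node (MDP) at (0,1.3) {$T$ has $\MDP$};
\node (MEP) at (7.5,1.3) {$T$ has $\MEP$};
\node[align=center] (SDP) at (0,-0.2) {$T = \EMA + U$ and\\ $U$ has $\Sigma_1$-$\DP$};
\node[align=center] (SS) at (7.5,-0.2) {$T = \EMA + U$ and\\ $U$ is $\Sigma_1$-sound};
\draw [<->, double] (DP)--node[above]{\scriptsize Friedman}(EP);
\draw [<->, double] (MDP)--node[above]{\scriptsize Friedman--Sheard}(MEP);
\draw [<->, double] (SDP)--node[above]{\scriptsize Guaspari}(SS);
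\draw [<->, double] (DP)--node[right]{\scriptsize Thm.~\ref{BE}}(MDP);
\draw [<->, double] (EP)--node[right]{\scriptsize Thm.~\ref{BE}}(MEP);
\draw [<->, double] (MEP)--node[right]{\scriptsize Thm.~\ref{Class}}(SS);
\end{tikzpicture}
\caption{Equivalences for a consistent r.e.~extension $S$ of $\MA$, the corresponding extension $T$ of $\EMA$, and the set $U$ of arithmetical theorems of $T$}\label{Fig1}
\end{figure}

\section{Theories of epistemic arithmetic}\label{Sec:Th}

We adopt the framework of \cite{KO}.
Let $\LA = \{0, S, +, \times, \leq, =\}$, and let $\LB$ be its expansion by $\Box$.
Formulas without $\Box$ are called \textit{arithmetical}.
The axioms of $\EA$ are the following:
\begin{itemize}
	\item the axioms of classical first-order logic for $\LB$-formulas, including instantiation by arbitrary terms, and the identity axioms for atomic formulas;
	\item the axioms of $\PA$, with induction for all $\LB$-formulas;
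	\item the schemes $\Box(\varphi \to \psi) \to (\Box \varphi \to \Box \psi)$, $\Box \varphi \to \varphi$, and $\Box \varphi \to \Box \Box \varphi$.
\end{itemize}
The rules are modus ponens (MP), generalization (\textsc{Gen}), and necessitation (\textsc{Nec}).
An \textit{extension} of $\EA$ is obtained by adding a set of sentences as axioms, and \textsc{Nec} applies to these as well.
All schemes may have parameters and are understood to be universally closed.
We identify theories having the same theorems.
An occurrence of $\Box$ is \textit{outermost} if it is not in the scope of another $\Box$.

\begin{definition}
Let $T$ be an extension of $\EA$.
In the first three clauses, the formulas have no free variables other than those shown.
\begin{itemize}
	\item $T$ has $\MDP$ if $T \vdash \Box \varphi \lor \Box \psi$ always implies that $T \vdash \varphi$ or $T \vdash \psi$.
	\item $T$ has $\MEP$ if $T \vdash \exists x \Box \varphi(x)$ always implies that $T \vdash \varphi(\overline{n})$ for some $n$.
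	\item $T$ is \textit{closed under Church's rule} if $T \vdash \forall x \exists y \Box \varphi(x, y)$ always implies that $T \vdash \forall x \exists y (\{\overline{e}\}(x) = y \land \Box \varphi(x, y))$ for some $e$.
	\item $T$ is \textit{$\LA$-sound} (resp.~\textit{$\Sigma_1$-sound}) if all its provable arithmetical (resp.~$\Sigma_1$) sentences hold in the standard model $\NS$.
	\item An r.e.~theory $T$ is \textit{$\LB$-sound} if all its provable sentences hold in $\NS$ when each outermost $\Box \psi(\vec{x})$ is read as the relation $\{\vec{a} \mid T \vdash \psi(\vec{\overline{a}})\}$.
\end{itemize}
\end{definition}

The last notion is taken from \cite[Section 6]{KO}.
As there, $\SB$ denotes the least class which contains the $\Sigma_1$ formulas and all formulas $\Box \varphi$, and is closed under $\land$, $\lor$, $\exists$ and bounded $\forall$.

\begin{fact}[see {\cite[Sections 2--5]{KO}}]\label{Basic}
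Let $T$ be an extension of $\EA$.
\begin{enumerate}
	\item $\EA \vdash x = y \to (\varphi(x) \to \varphi(y))$ for every formula $\varphi$.
	\item $\EA \vdash \varphi \to \Box \varphi$ for every $\varphi \in \SB$.
	\item If $X$ is a set of $\SB$ sentences and $T + X \vdash \varphi$, then $T \vdash \sigma \to \varphi$ for some finite conjunction $\sigma$ of members of $X$.
	\item If $T$ has $\MEP$, then it has $\MDP$.
	The converse holds if $T$ is r.e.~\textup{(\cite{FS89})}.
\end{enumerate}
\end{fact}

We use symbols for primitive recursive functions as abbreviations, and $\langle \cdots \rangle$ is a primitive recursive coding of sequences.
By Clauses 1 and 2, it makes no difference whether such an abbreviation is eliminated inside or outside a $\Box$.
The letter $F$ ranges over coded finite sets.
Clause 2 yields
\begin{equation}\label{Fin}
	\EA \vdash \forall y \in F\, \Box \varphi(y) \to \Box \forall y \in F\, \varphi(y).
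\end{equation}

The formulas $x \in W_e$ and $\{e\}(x) = y$ are the usual $\Sigma_1$ formulas, and $o$ is a fixed index of the empty set.
We freely use elementary recursion theory in $\PA$.
In particular, a set defined by a $\Sigma_1$ formula has an index which is primitive recursive in the parameters, and so does a partial function selecting a witness for a $\Sigma_1$ relation.
The letters $Y$ and $Z$ range over r.e.~sets, so that $\forall Y$ is a number quantifier over indices.
We identify a formula $\theta(z)$ with the class that it defines, and write, for example, $Y \subseteq \theta$.

A \textit{rule} is a pair $\langle F, z \rangle$, with set of premises $F$ and conclusion $z$.
We regard each number $r$ as naming the set of rules in $W_r$.
For an $\LB$-formula $\theta(z)$, let
\[
	\Cl_r(\theta) :\equiv \forall F \forall z \bigl(\langle F, z \rangle \in W_r \land F \subseteq \theta \to \theta(z) \bigr).
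\]
We read this as ``$\theta$ is closed under $r$''.
Let $\cl_r(Y)$ be the r.e.~set of all numbers having a finite derivation from $Y$ by the rules in $W_r$.

\begin{lem}\label{Closure}\leavevmode
\begin{enumerate}
	\item $\PA$ proves that $\cl_r(Y)$ contains $Y$, is closed under $r$, and is the union of the sets $\cl_r(F)$ for finite $F \subseteq Y$.
	\item For every $\theta$, $\EA \vdash Y \subseteq \theta \land \Cl_r(\theta) \to \cl_r(Y) \subseteq \theta$.
	If $\theta$ is arithmetical, then this is provable in $\PA$.
\end{enumerate}
\end{lem}
\begin{proof}
For Clause 1, concatenate finitely many derivations, and note that a derivation uses only finitely many members of $Y$.
Clause 2 is proved by induction along a derivation, using the induction axiom for a formula containing $\theta$.
\end{proof}

Let $\varphi(P)$ be a formula in the language $\LA$ with a new unary predicate $P$.
Then $\varphi(Y)$ and $\varphi(\theta)$ result from replacing each $P(t)$ by $t \in Y$ and by $\theta(t)$, respectively.
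Here we assume that the bound variables of $\theta$ do not occur in $\varphi$ and that the parameters of $\theta$ are not bound in $\varphi$.
Put
\[
	\All_r(\theta, \varphi) :\equiv \Cl_r(\theta) \land \forall Y \bigl(Y \subseteq \theta \land \Cl_r(Y) \to \varphi(Y) \bigr).
\]

\begin{definition}
Besides $\ECT$, we consider the following schemes.
\begin{itemize}
	\item $\WMT$: $\exists e \forall x (\Box \varphi(x) \leftrightarrow x \in W_e)$, for any $\LB$-formula $\varphi$ in which $e$ is not free.
	\item $\CP$: $\Box \varphi(\Box A) \to \exists r \Box \All_r(A, \varphi)$, for any arithmetical $A(z)$ and any $\varphi(P)$ as above.
\end{itemize}
Let $\EMA := \EA + \WMT + \CP$.
\end{definition}

By \textsc{Nec}, $\EA + \WMT$ proves $\Box \WMT$, which is Reinhardt's Strong Mechanistic Thesis.
The principle $\CP$ says that whatever can be known about the set of knowable instances of $A$ follows from three things: it is r.e., it contains only true instances, and it is closed under certain sound rules.

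The formulation of $\ECT$ varies in the literature.
To treat the variants together, we introduce the first of the following two notions.

\begin{definition}\leavevmode
\begin{itemize}
	\item A sentence is \textit{effective} if it can be derived by MP and \textsc{Gen} alone from theorems of $\EA$ and instances of $\ECT$ and $\WMT$.
	\item A sentence is \textit{Harrop} if each of its outermost occurrences of $\Box$ is negative, that is, lies within an odd number of negations and antecedents.
\end{itemize}
\end{definition}

For example, $\ECT$ remains effective if one or both of the boxes in its consequent are deleted.
Arithmetical sentences, sentences $\neg \Box \varphi$, and universal closures of $\Box \varphi \to A$ with $A$ arithmetical are Harrop.

\section{Patterns and certificates}\label{Sec:Cert}

We first arrange that a boxed formula behaves as a predicate applied to terms.
Call an occurrence of a term in $\varphi$ \textit{free} if it contains no bound occurrence of a variable.
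Replace the maximal free occurrences of terms in $\varphi$, from left to right, by placeholders $*_1, \ldots, *_n$.
The result $\widehat{\varphi}$ is the \textit{pattern} of $\varphi$, and $\varphi \equiv \widehat{\varphi}(t_1, \ldots, t_n)$ for unique terms $t_i$.
If a term $t$ is substitutable for $x$ in $\varphi$, then substituting it leaves the pattern unchanged and only substitutes $t$ for $x$ in each $t_i$.

\begin{definition}
Let $\varphi \equiv \widehat{\varphi}(t_1, \ldots, t_n)$.
\begin{itemize}
	\item $\itm{\varphi}{s}$ is the term $\langle \gn{\widehat{\varphi}}, t_1, \ldots, t_n, s \rangle$.
	Its variables are $s$ and the free variables of $\varphi$.
	\item For a finite set $\Phi$ of patterns, a \textit{$\Phi$-item} is a number $\langle \gn{\psi}, a_1, \ldots, a_k, s \rangle$, where $\psi \in \Phi$ has $k$ placeholders.
	\item $\Out(\varphi)$ is the set of all $\widehat{\psi}$ such that $\Box \psi$ has an outermost occurrence in $\varphi$.
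	\item $\varphi^*(P)$ is obtained from $\varphi$ by replacing each outermost $\Box \psi$ by $\exists s\, P(\itm{\psi}{s})$, where $s$ is a new variable.
\end{itemize}
\end{definition}

The formula $\varphi^*(Y)$ is arithmetical, and it depends only on the $\Out(\varphi)$-items in $Y$.
The operation $*$ commutes with connectives, quantifiers and substitution of terms, and $\Out(\varphi)$ is invariant under substitution.
The \textit{depth} of a formula is the maximal number of nested boxes in it.
Every member of $\Out(\varphi)$ has smaller depth than $\varphi$.

\begin{definition}[Certificates]
By recursion on depth, we define formulas $C_\varphi(r)$ and $G_\varphi(r)$, whose free variables are $r$ and those of $\varphi$, and formulas $G_\Phi(z)$ for finite sets $\Phi$ of patterns.
There are two readings, which differ in the last line:
\begin{align*}
	G_\Phi(z) & :\equiv \bigvee_{\psi \in \Phi} \exists \vec{a} \exists s \bigl(z = \itm{\psi(\vec{a})}{s} \land G_{\psi(\vec{a})}(s) \bigr), \\
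	C_\varphi(r) & :\equiv \All_r(G_{\Out(\varphi)}, \varphi^*), \\
	G_\varphi(r) & :\equiv
	\begin{cases}
		\Box (\varphi \land C_\varphi(r)) & \text{in the \textit{modal reading}}, \\
		C_\varphi(r) & \text{in the \textit{arithmetical reading}}.
	\end{cases}
\end{align*}
The empty disjunction is $\bot$.
When necessary, the readings are distinguished by the superscripts $\mathrm{m}$ and $\mathrm{a}$.
\end{definition}

Informally, $\itm{\psi}{s}$ records that $\psi$ is known for the reason $s$, and $G_\Phi$ is the class of records whose reasons are good.
The formula $C_\varphi(r)$ says that the rules $r$ preserve good records, and that $\varphi$ holds whenever $\Box$ is interpreted by an r.e.~set of good records closed under $r$.
In the arithmetical reading, all these formulas are arithmetical.
In both readings, they commute with substitution, up to renaming of bound variables.

A \textit{base} is either an extension of $\EA$, used with the modal reading, or an $\LA$-theory extending $\PA$, used with the arithmetical reading.
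In the rest of this section and in the next, $B$ is an arbitrary base.
None of the numbers and functions constructed there depends on $B$ or on the reading.

\begin{lem}\label{Elem}
$B$ proves the following.
\begin{enumerate}
	\item $G_\varphi(r) \to C_\varphi(r)$, and in the modal reading also $G_\varphi(r) \to \Box \varphi$.
	\item $G_\Phi(\itm{\varphi}{r}) \leftrightarrow G_\varphi(r)$, if $\widehat{\varphi} \in \Phi$.
	\item $G_\Psi$ is the class of $\Psi$-items in $G_\Phi$, if $\Psi \subseteq \Phi$.
	\item $C_\varphi(r) \to \cl_r(\emptyset) \subseteq G_{\Out(\varphi)} \land \varphi^*(\cl_r(\emptyset))$.
	\item $C_\varphi(r) \to \varphi$ and $\varphi \to C_\varphi(\overline{o})$, if $\varphi$ is arithmetical.
\end{enumerate}
\end{lem}
\begin{proof}
Clause 1 is immediate.
Clauses 2 and 3 follow from the injectivity of the coding and Fact \ref{Basic}.1.
Clause 4 follows from Lemma \ref{Closure}.
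If $\varphi$ is arithmetical, then $\varphi^* \equiv \varphi$, and Clause 5 follows from Clause 4 and the definition.
\end{proof}

\begin{lem}\label{Promo}
Let $\gamma$ be a conjunction of $\Sigma_1$ formulas and formulas of the form $G_\psi(r)$.
Suppose that $B \vdash \gamma \to C_\chi(s)$ and, in the modal reading, also that $B \vdash \gamma \to \chi$.
Then $B \vdash \gamma \to G_\chi(s)$.
\end{lem}
\begin{proof}
Only the modal reading needs an argument.
By \textsc{Nec}, $B \vdash \Box \gamma \to G_\chi(s)$.
Since $\gamma \in \SB$, we also have $B \vdash \gamma \to \Box \gamma$.
\end{proof}

The next lemma allows us to add or eliminate auxiliary patterns, whatever their depth.
For $\Phi \supseteq \Out(\varphi)$, let $C^\Phi_\varphi(r) :\equiv \All_r(G_\Phi, \varphi^*)$.
For a finite set $\Psi$ of patterns, let $r|\Psi$ be an index, primitive recursive in $r$, of
\[
	\{\langle F, z \rangle \mid F \cup \{z\} \text{ consists of $\Psi$-items and } z \in \cl_r(F)\}.
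\]

\begin{lem}\label{Change}
Let $\Psi = \Out(\varphi)$, and let $\Phi$ and $\Phi'$ be finite sets of patterns containing $\Psi$.
Then $B \vdash C^\Phi_\varphi(r) \to C^{\Phi'}_\varphi(r|\Psi)$.
\end{lem}
\begin{proof}
We argue in $B$ and assume $C^\Phi_\varphi(r)$.
By Lemma \ref{Elem}.3, $G_\Phi$ and $G_{\Phi'}$ contain the same $\Psi$-items.
Let $\langle F, z \rangle \in W_{r|\Psi}$ and $F \subseteq G_{\Phi'}$.
Then $F \subseteq G_\Phi$, and so $z \in \cl_r(F) \subseteq G_\Phi$ by Lemma \ref{Closure}.
Since $z$ is a $\Psi$-item, it is in $G_{\Phi'}$.
Thus $G_{\Phi'}$ is closed under $r|\Psi$.

Let $Y \subseteq G_{\Phi'}$ be closed under $r|\Psi$.
Let $Y_0$ be the set of $\Psi$-items in $Y$, and let $Z = \cl_r(Y_0)$.
Then $Z \subseteq G_\Phi$ and $Z$ is closed under $r$, whence $\varphi^*(Z)$.
Every $\Psi$-item $z \in Z$ belongs to $\cl_r(F)$ for some finite $F \subseteq Y_0$.
Then $\langle F, z \rangle \in W_{r|\Psi}$, and so $z \in Y$.
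Therefore $Y$ and $Z$ contain the same $\Psi$-items, and $\varphi^*(Y)$ follows.
\end{proof}

\begin{lem}\label{MP}
For any $\varphi$ and $\psi$, there is a primitive recursive function $m$ such that $B \vdash C_{\varphi \to \psi}(r) \land C_\varphi(s) \to C_\psi(m(r, s))$.
\end{lem}
\begin{proof}
Let $\Phi = \Out(\varphi \to \psi) = \Out(\varphi) \cup \Out(\psi)$, and assume the antecedent.
By Lemma \ref{Change}, $C^\Phi_\varphi(s')$ holds for $s' = s|\Out(\varphi)$.
Let $q$ be an index of $W_r \cup W_{s'}$.
Then $G_\Phi$ is closed under $q$, and every $Y \subseteq G_\Phi$ closed under $q$ satisfies both $\varphi^* \to \psi^*$ and $\varphi^*$.
Hence $C^\Phi_\psi(q)$.
By Lemma \ref{Change} again, we may take $m(r, s) = q|\Out(\psi)$.
\end{proof}

\section{Certificates for theorems}\label{Sec:Thm}

We say that a natural number $n$ \textit{certifies} a formula $\varphi$ \textit{over} $B$ if $B \vdash C_\varphi(\overline{n})$.
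Since $\Out(\forall x \varphi) = \Out(\varphi)$, such an $n$ also certifies $\forall x \varphi$.
So we may ignore universal closures.

\begin{lem}\label{Rule}
Let $\psi_1, \ldots, \psi_k$ \textup{(}$k \geq 0$\textup{)} have their free variables among $\vec{x}$, and let $\chi$ have its free variables among $\vec{x}, y$.
For any primitive recursive $f$ and $g$, there is a number $n$ with the following property.
If $B$ proves
\[
	G_{\psi_1}(r_1) \land \cdots \land G_{\psi_k}(r_k) \land y = g(\vec{x}, \vec{r}) \land s = f(\vec{x}, \vec{r}) \to G_\chi(s),
\]
then $n$ certifies $\Box \psi_1 \to (\cdots \to (\Box \psi_k \to \exists y \Box \chi))$ over $B$.
If $y$ is not free in $\chi$, then $g$ and $\exists y$ may be omitted.
\end{lem}
\begin{proof}
Let $n$ be an index of the set of all rules
\[
	\bigl\langle \{\itm{\psi_1}{r_1}, \ldots, \itm{\psi_k}{r_k}\}, \itm{\chi}{s} \bigr\rangle,
\]
where $\vec{x}$ and $\vec{r}$ range over all numbers, $y = g(\vec{x}, \vec{r})$, and $s = f(\vec{x}, \vec{r})$.
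Let $\Phi = \{\widehat{\psi_1}, \ldots, \widehat{\psi_k}, \widehat{\chi}\}$.
By the hypothesis and Lemma \ref{Elem}.2, $B$ proves that $G_\Phi$ is closed under $n$.
If $Y$ is closed under $n$ and contains $\itm{\psi_i}{r_i}$ for each $i$, then it contains $\itm{\chi}{s}$ for some $y$ and $s$.
This is the required $*$-translation.
\end{proof}

\begin{prop}\label{Axioms}
Each axiom of $\EA$ and each instance of $\WMT$ is certified by a single number over all bases.
\end{prop}
\begin{proof}
We distinguish the following cases.
\begin{itemize}
	\item Let $\theta$ be a logical axiom, an axiom of $\PA$, or an induction axiom.
	Then $\theta^*(Y)$ is an arithmetical axiom of the same kind, with the index of $Y$ as a parameter.
	Hence $o$ certifies $\theta$.

	\item Let $\theta$ be an instance of $\WMT$.
	Then $\theta^*(Y)$ says that $\{x \mid \exists s\, \itm{\varphi(x)}{s} \in Y\}$ is r.e., which is provable in $\PA$.
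	Hence $o$ certifies $\theta$.

	\item Let $\theta$ be $\Box(\varphi \to \psi) \to (\Box \varphi \to \Box \psi)$.
	The conjunction $G_{\varphi \to \psi}(r_1) \land G_\varphi(r_2)$ implies $C_\psi(m(r_1, r_2))$ by Lemma \ref{MP}, and in the modal reading it also implies $\psi$.
	By Lemma \ref{Promo}, it implies $G_\psi(m(r_1, r_2))$.
	So Lemma \ref{Rule} applies.

	\item Let $\theta$ be $\Box \varphi \to \Box \Box \varphi$.
	Let $f(\vec{x}, r)$ be an index of the set whose only member is the rule $\langle \emptyset, \itm{\varphi}{r} \rangle$.
	Then $G_\varphi(r)$ implies $C_{\Box \varphi}(f(\vec{x}, r))$ by Lemma \ref{Elem}.2, and in the modal reading it also implies $\Box \varphi$.
	So Lemmas \ref{Promo} and \ref{Rule} apply.

	\item Let $\theta$ be $\Box \varphi \to \varphi$.
	Put $\Psi = \Out(\varphi)$ and $\Phi = \Out(\theta) = \Psi \cup \{\widehat{\varphi}\}$.
	Let $n$ be an index of the set of all rules $\langle F \cup \{\itm{\varphi}{s}\}, z \rangle$ with $\langle F, z \rangle \in W_{s|\Psi}$, where $s$ and the free variables of $\varphi$ range over all numbers.

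	We argue in $B$.
	If $\itm{\varphi}{s} \in G_\Phi$, then $C_\varphi(s)$, and so $C^\Phi_\varphi(s|\Psi)$ by Lemma \ref{Change}.
	In particular, $G_\Phi$ is closed under $s|\Psi$ for each such item.
	This shows that $G_\Phi$ is closed under $n$.
	Now let $Y \subseteq G_\Phi$ be closed under $n$, and suppose $\itm{\varphi}{s} \in Y$.
	Then $Y$ is closed under $s|\Psi$, and $C^\Phi_\varphi(s|\Psi)$ gives $\varphi^*(Y)$.
	Hence $\theta^*(Y)$. \qedhere
\end{itemize}
\end{proof}

The next lemma extracts a program from a certificate.
The program searches the least set closed under the given rules, and so its correctness does not depend on any reflection principle.

\begin{lem}\label{Prog}
Let $\alpha :\equiv \forall x \exists y \Box \varphi(x, y)$ have the free variables $\vec{p}$, and let
\[
	\beta(e) :\equiv \forall x \exists y \bigl(\{e\}(x) = y \land \Box \varphi(x, y) \bigr).
\]
There is a primitive recursive function $g$ such that
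\[
	B \vdash G_\alpha(r) \land e = g(\vec{p}, r) \to G_{\beta(e)}(r).
\]
Consequently, each instance of $\ECT$ is certified by a single number over all bases.
\end{lem}
\begin{proof}
Let $Y_0 = \cl_r(\emptyset)$.
Choose $g$ so that $\PA$ proves the following for $e = g(\vec{p}, r)$: if there is a $y$ with $\exists s\, \itm{\varphi(x, y)}{s} \in Y_0$, then $\{e\}(x)$ is defined and is such a $y$.
Note that $\Out(\alpha) = \Out(\beta(e)) = \{\widehat{\varphi}\}$.

Assume $G_\alpha(r)$ and $e = g(\vec{p}, r)$ in $B$.
By Lemma \ref{Elem}, we have $Y_0 \subseteq G_{\{\widehat{\varphi}\}}$ and $\alpha^*(Y_0)$.
By the choice of $g$, we get $\beta(e)^*(Y_0)$.
Every set closed under $r$ contains $Y_0$, and $P$ occurs only positively in $\beta(e)^*$.
Since $G_{\{\widehat{\varphi}\}}$ is closed under $r$, this yields $C_{\beta(e)}(r)$.
In the modal reading, $\itm{\varphi(x, y)}{s} \in Y_0$ implies $G_{\varphi(x, y)}(s)$, and hence $\Box \varphi(x, y)$.
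So $\beta(e)^*(Y_0)$ also implies $\beta(e)$.
Lemma \ref{Promo} now gives the first assertion, and Lemma \ref{Rule} gives the second.
\end{proof}

\begin{thm}[Certification theorem]\label{Cert}
Let $T = \EA + X$, and let $\mathcal{B}$ consist of $T$, or of one arithmetical base, or of both.
Suppose that each member of $X$ is certified by a single number over all $B \in \mathcal{B}$.
Then so is each theorem of $T$.
\end{thm}
\begin{proof}
We use induction on proofs in $T$.
The axioms are covered by Proposition \ref{Axioms} and the hypothesis.
\begin{itemize}
	\item If $n$ certifies $\varphi \to \psi$ and $n'$ certifies $\varphi$, then $m(n, n')$ certifies $\psi$ by Lemma \ref{MP}.
	\item \textsc{Gen} does not change the certificate.
	\item Suppose that $\Box \varphi$ is obtained by \textsc{Nec} and that $n$ certifies $\varphi$.
	Since $T \vdash \varphi$, Lemma \ref{Promo} gives $B \vdash G_\varphi(\overline{n})$ for each $B \in \mathcal{B}$.
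	Apply Lemma \ref{Rule} with $k = 0$ and the constant function $f = n$. \qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{Eff}\leavevmode
\begin{enumerate}
	\item Each effective sentence is certified by a single number over all bases.
	\item If $\theta$ is a Harrop sentence provable in an extension $T$ of $\EA$, then $o$ certifies $\theta$ over $T$.
\end{enumerate}
\end{cor}
\begin{proof}
1. By Theorem \ref{Cert} with $\mathcal{B} = \{\EA, \PA\}$, the assertion holds for the theorems of $\EA$.
It holds for $\WMT$ and $\ECT$ by Proposition \ref{Axioms} and Lemma \ref{Prog}.
The steps for MP and \textsc{Gen} in the preceding proof work over every base.

2. Argue in $T$, and let $Y \subseteq G_{\Out(\theta)}$.
For each outermost $\Box \psi$ in $\theta$, the formula $\exists s\, \itm{\psi}{s} \in Y$ implies $\Box \psi$ by Lemma \ref{Elem}.
All these occurrences are negative, so $\theta$ implies $\theta^*(Y)$.
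\end{proof}

\section{$\MDP$ and $\MEP$ in the presence of $\ECT$}\label{Sec:ECT}

We can now prove our first main result.

\begin{thm}\label{CR}
Every extension $T$ of $\EA$ by effective sentences and Harrop sentences is closed under Church's rule.
\end{thm}
\begin{proof}
Let $\alpha$ and $\beta$ be as in Lemma \ref{Prog}, and suppose that $\alpha$ is a sentence provable in $T$.
By Corollary \ref{Eff} and Theorem \ref{Cert}, some $n$ certifies $\alpha$ over $T$.
Then $T \vdash G_\alpha(\overline{n})$ by \textsc{Nec}.
For the natural number $e = g(n)$, Lemma \ref{Prog} gives $T \vdash G_{\beta(\overline{e})}(\overline{n})$.
Hence $T \vdash \beta(\overline{e})$.
\end{proof}

\begin{thm}\label{Harrop}
Let $T$ be a consistent extension of $\EA$ by effective sentences and Harrop sentences.
Then the following are equivalent:
\begin{enumerate}
	\item $T$ is $\Sigma_1$-sound.
	\item $T$ has $\MEP$.
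\end{enumerate}
If $T$ is r.e., then they are also equivalent to $\MDP$.
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$:
Suppose $T \vdash \exists y \Box \varphi(y)$.
Applying Theorem \ref{CR} with a vacuous quantifier $\forall x$, we find an $e$ such that $T \vdash \exists y (\{\overline{e}\}(0) = y \land \Box \varphi(y))$.
By $\Sigma_1$-soundness, $\{e\}(0)$ has a value $n$.
Then $\PA$ proves that $\overline{n}$ is the only value of $\{\overline{e}\}(0)$, and so $T \vdash \varphi(\overline{n})$.

$(2 \Rightarrow 1)$:
Suppose $T \vdash \exists x \delta(x)$, where $\delta$ is $\Delta_0$.
Then $T \vdash \exists x \Box \delta(x)$ by Fact \ref{Basic}.2, and so $T \vdash \delta(\overline{n})$ for some $n$.
Since $T$ is consistent, $\delta(\overline{n})$ is true.

The last assertion follows from Fact \ref{Basic}.4.
\end{proof}

To establish soundness, we use the two readings together.
The arithmetical reading supplies truth in $\NS$, and the modal reading supplies provability in $T$.

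\begin{thm}\label{Sound}
Let $T$ be an extension of $\EA$ by effective sentences and true arithmetical sentences.
\begin{enumerate}
	\item $T$ is $\LA$-sound and has $\MDP$ and $\MEP$.
	\item If $T$ is r.e., then $T$ is $\LB$-sound.
\end{enumerate}
In particular, these conclusions hold for $\EA + \ECT$ and for $\EA + \ECT + \WMT$.
\end{thm}
\begin{proof}
1. Take the set of all true arithmetical sentences as a base.
Every axiom of $T$ is certified over it by Corollary \ref{Eff}.1 and Lemma \ref{Elem}.5, and hence so is every theorem of $T$.
By Lemma \ref{Elem}.5, the arithmetical theorems of $T$ are true.
Now apply Theorem \ref{Harrop} and Fact \ref{Basic}.4.

2. Let $U$ be the set of arithmetical sentences provable in $T$.
It is r.e., and it is true by Clause 1.
By Corollary \ref{Eff}.1, Lemma \ref{Elem}.5 and Theorem \ref{Cert}, every theorem of $T$ is certified by a single number over both $T$ and $U$.
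Let $n$ be such a number for a provable sentence $\theta$.
Put $\Phi = \Out(\theta)$ and
\[
	V := \{z \mid T \vdash G^{\mathrm{m}}_\Phi(\overline{z}) \text{ and } U \vdash G^{\mathrm{a}}_\Phi(\overline{z})\}.
\]
The set $V$ is r.e., and $V \subseteq G^{\mathrm{a}}_\Phi$ holds in $\NS$ because $U$ is true.
Each of $T$ and $U$ proves $\Cl_{\overline{n}}(G_\Phi)$ in its own reading, and proves all true $\Sigma_1$ sentences.
Hence $V$ is closed under $n$.
Since $\NS \models C^{\mathrm{a}}_\theta(\overline{n})$, we obtain $\NS \models \theta^*(V)$.

It remains to show that, for each outermost $\Box \psi(\vec{x})$ in $\theta$ and all numbers $\vec{a}$,
\[
	\itm{\psi(\vec{\overline{a}})}{\overline{s}} \in V \text{ for some } s \iff T \vdash \psi(\vec{\overline{a}}).
\]
If the left side holds, then $T \vdash G^{\mathrm{m}}_{\psi(\vec{\overline{a}})}(\overline{s})$ by Lemma \ref{Elem}.2, and so $T \vdash \psi(\vec{\overline{a}})$.
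Conversely, if $T \vdash \psi(\vec{\overline{a}})$, then some $s$ certifies $\psi(\vec{\overline{a}})$ over both bases.
By Lemma \ref{Promo}, both prove $G_{\psi(\vec{\overline{a}})}(\overline{s})$ in their readings.
The left side follows from Lemma \ref{Elem}.2.
\end{proof}

\section{The theory $\EMA$ and its extensions}\label{Sec:EMA}

This section has three parts.
First, we show that $\EMA$ axiomatizes the arithmetical reading.
Next, we determine its extensions having $\MEP$.
Finally, we prove the Blok--Esakia theorem.
Throughout, $C_\varphi$ and $G_\Phi$ are taken in the arithmetical reading, so they are arithmetical formulas.

\subsection{Normal forms}

\begin{prop}\label{CPcert}
Each instance of $\CP$ is certified over $\PA$.
\end{prop}
\begin{proof}
Consider an instance $\Box \theta \to \exists q \Box \All_q(A, \varphi)$, where $\theta \equiv \varphi(\Box A)$, with parameters $\vec{x}$.
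The formula $\All_q(A, \varphi)$ is arithmetical.
By Lemmas \ref{Elem}.5 and \ref{Rule}, it suffices to find a primitive recursive $g$ such that
\[
	\PA \vdash C_\theta(r) \land q = g(\vec{x}, r) \to \All_q(A, \varphi).
\]

All formulas $A(t)$ boxed in $\theta$ have the same pattern $\widehat{A}$.
Let $\Phi = \{\widehat{A}\}$ and $r' = r|\Out(\theta)$.
For r.e.~sets $Y$ and $Z$, put
\[
	Y^+ = \{\itm{A(z)}{o} \mid z \in Y\}, \qquad Z^- = \{z \mid \exists s\, \itm{A(z)}{s} \in Z\}.
\]
By Lemma \ref{Elem}.2 and \ref{Elem}.5, $Y \subseteq A$ implies $Y^+ \subseteq G_\Phi$, and $Z \subseteq G_\Phi$ implies $Z^- \subseteq A$.
Moreover, $\theta^*(Z)$ is equivalent to $\varphi(Z^-)$.
Let $q = g(\vec{x}, r)$ be an index of $\{\langle F, z \rangle \mid z \in (\cl_{r'}(F^+))^-\}$.

Assume $C_\theta(r)$.
Then $C^\Phi_\theta(r')$ by Lemma \ref{Change}.
If $F \subseteq A$, then $\cl_{r'}(F^+) \subseteq G_\Phi$, and hence $(\cl_{r'}(F^+))^- \subseteq A$.
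So $A$ is closed under $q$.
Let $Y \subseteq A$ be closed under $q$, and let $Z = \cl_{r'}(Y^+)$.
Then $Z \subseteq G_\Phi$ and $Z$ is closed under $r'$, whence $\varphi(Z^-)$.
Clearly $Y \subseteq Z^-$.
Conversely, each $z \in Z^-$ lies in $(\cl_{r'}(F^+))^-$ for some finite $F \subseteq Y$, and so it lies in $Y$.
Thus $Z^- = Y$, and $\varphi(Y)$ holds.
\end{proof}

\begin{thm}[Normal form theorem]\label{NF}
For every $\LB$-formula $\varphi$,
\[
	\EMA \vdash \Box \varphi \leftrightarrow \exists r \Box C_\varphi(r).
\]
\end{thm}
\begin{proof}
We use induction on the depth of $\varphi$.
Let $A(z) :\equiv G_{\Out(\varphi)}(z)$, so that $C_\varphi(r) \equiv \All_r(A, \varphi^*)$.
For each outermost $\Box \psi$ in $\varphi$, the induction hypothesis and Lemma \ref{Elem}.2 give $\EMA \vdash \Box \psi \leftrightarrow \exists s \Box A(\itm{\psi}{s})$.
Therefore
\begin{equation}\label{Flat}
	\EMA \vdash \varphi \leftrightarrow \varphi^*(\Box A).
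\end{equation}
By \textsc{Nec} and $\CP$, we obtain the implication from left to right.

For the converse, argue in $\EMA$ and assume $\Box C_\varphi(r)$.
By $\WMT$, there is an r.e.~set $Y$ with $\forall z (z \in Y \leftrightarrow \Box A(z))$.
Clearly $Y \subseteq A$.
Let $\langle F, z \rangle \in W_r$ and $F \subseteq Y$.
Then $\Box(\langle F, z \rangle \in W_r)$ by Fact \ref{Basic}.2, and $\Box(F \subseteq A)$ by (\ref{Fin}).
Together with $\Box \Cl_r(A)$, these give $\Box A(z)$.
So $Y$ is closed under $r$.
From $C_\varphi(r)$ we get $\varphi^*(Y)$, and hence $\varphi$ by (\ref{Flat}).
We have shown $\EMA \vdash \Box C_\varphi(r) \to \varphi$.
By \textsc{Nec} and the $\mathbf{S4}$ axioms, $\EMA \vdash \Box C_\varphi(r) \to \Box \varphi$.
\end{proof}

\begin{cor}\label{Char}
Let $U$ be an $\LA$-theory extending $\PA$.
\begin{enumerate}
	\item For every sentence $\varphi$, $\EMA + U \vdash \varphi$ if and only if $U \vdash C_\varphi(\overline{n})$ for some $n$.
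	\item The arithmetical theorems of $\EMA + U$ are those of $U$.
	\item $\EMA \vdash \ECT$.
\end{enumerate}
\end{cor}
\begin{proof}
All axioms of $\EMA + U$ are certified over $U$ by Propositions \ref{Axioms} and \ref{CPcert} and Lemma \ref{Elem}.5.
So Theorem \ref{Cert} gives one direction of Clause 1.
The other follows from \textsc{Nec} and Theorem \ref{NF}.
Clauses 2 and 3 follow from Clause 1 by Lemmas \ref{Elem}.5 and \ref{Prog}, respectively.
\end{proof}

\subsection{The extensions having $\MDP$}

Theorem \ref{Harrop} gives a sufficient condition for $\MEP$ in terms of the form of the axioms.
Above $\EMA$, a condition of this kind is also necessary.

\begin{thm}\label{Class}
Let $T$ be a consistent extension of $\EMA$, and let $U$ be the set of arithmetical sentences provable in $T$.
Then the following are equivalent:
\begin{enumerate}
	\item $T$ has $\MEP$.
	\item $T = \EMA + U$ and $U$ is $\Sigma_1$-sound.
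\end{enumerate}
If $T$ is r.e., then they are also equivalent to $\MDP$.
Hence $U \mapsto \EMA + U$ is a bijection from the $\Sigma_1$-sound extensions of $\PA$ onto the consistent extensions of $\EMA$ having $\MEP$.
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$:
The $\Sigma_1$-soundness of $U$ is proved as in Theorem \ref{Harrop}.
Let $\varphi$ be a sentence provable in $T$.
By \textsc{Nec} and Theorem \ref{NF}, $T \vdash \exists r \Box C_\varphi(r)$.
By $\MEP$, $C_\varphi(\overline{n}) \in U$ for some $n$.
Then $\EMA + U \vdash \varphi$ by Corollary \ref{Char}.1.

$(2 \Rightarrow 1)$:
Suppose $T \vdash \exists x \Box \varphi(x)$.
By Corollary \ref{Char}.1 and Lemma \ref{Elem}.4, there is an $n$ such that $U$ proves
\[
	\cl_{\overline{n}}(\emptyset) \subseteq G_{\{\widehat{\varphi}\}} \quad \text{and} \quad \exists x \exists s\, \itm{\varphi(x)}{s} \in \cl_{\overline{n}}(\emptyset).
\]
The second sentence is equivalent in $\PA$ to a $\Sigma_1$ sentence, and so it is true.
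Let $k$ and $l$ be witnesses for $x$ and $s$.
Then $\PA \vdash \itm{\varphi(\overline{k})}{\overline{l}} \in \cl_{\overline{n}}(\emptyset)$, and hence $U \vdash C_{\varphi(\overline{k})}(\overline{l})$.
By Corollary \ref{Char}.1, $T \vdash \varphi(\overline{k})$.

The remaining assertions follow from Fact \ref{Basic}.4 and Corollary \ref{Char}.2.
\end{proof}

In particular, $\EMA$ itself has $\MDP$ and $\MEP$.

\subsection{A Blok--Esakia theorem}

In this subsection, $A$, $A'$ and $N$ denote arithmetical formulas, and $\neg A$ is treated as $A \to \bot$.
A formula is \textit{negative} if it contains neither $\lor$ nor $\exists$, and \textit{almost negative} if it is built from $\Sigma_1$ formulas by $\land$, $\to$ and $\forall$.
\textit{Markov's arithmetic} $\MA$ is the intuitionistic theory obtained by adding the following schemes to $\HA$:
\begin{itemize}
	\item Markov's principle: $\forall x (A \lor \neg A) \land \neg \neg \exists x A \to \exists x A$;
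	\item the extended Church's thesis: for almost negative $A$,
	\[
		\forall x (A \to \exists y A') \to \exists e \forall x \bigl(A \to \exists y (\{e\}(x) = y \land A') \bigr).
	\]
\end{itemize}
Kleene's realizability $x \rz A$ is $A$ itself for atomic $A$ and for $\bot$, and otherwise it is given by
\begin{align*}
	x \rz (A \land A') & :\equiv (x)_0 \rz A \land (x)_1 \rz A', \\
	x \rz (A \lor A') & :\equiv ((x)_0 = 0 \to (x)_1 \rz A) \land ((x)_0 \neq 0 \to (x)_1 \rz A'), \\
	x \rz (A \to A') & :\equiv \forall y \bigl(y \rz A \to \exists z (\{x\}(y) = z \land z \rz A') \bigr), \\
	x \rz \forall y A(y) & :\equiv \forall y \exists z (\{x\}(y) = z \land z \rz A(y)), \\
	x \rz \exists y A(y) & :\equiv (x)_1 \rz A((x)_0).
\end{align*}

\begin{fact}[Troelstra; see {\cite[Section 3.2]{Tro73}}]\label{Troelstra}
For every sentence $A$, $\MA \vdash A$ if and only if $\PA \vdash \overline{n} \rz A$ for some $n$.
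\end{fact}

The direction from left to right is the soundness of realizability for $\MA$.
For the other direction, $\overline{n} \rz A$ is equivalent in $\HA$ to an almost negative formula, and hence, by Markov's principle, to a negative one.
So $\MA$ proves it whenever $\PA$ does.
Finally, $\MA$ proves $A \leftrightarrow \exists x (x \rz A)$.

G\"odel's translation $A^\Box$ fixes atomic formulas and $\bot$, commutes with $\land$, $\lor$ and $\exists$, and satisfies
\[
	(A \to A')^\Box :\equiv \Box(A^\Box \to A'^\Box), \qquad (\forall x A)^\Box :\equiv \Box \forall x A^\Box.
\]
Every $A^\Box$ is in $\SB$.
For a set $\Gamma$ of sentences, let $\Gamma^\Box = \{A^\Box \mid A \in \Gamma\}$.

\begin{lem}\label{EECT}
For all arithmetical $A(x)$ and $A'(x, y)$, $\EMA$ proves the equivalence of
\[
	\Box \forall x \bigl(\Box A(x) \to \exists y \Box A'(x, y) \bigr)
\]
and
\[
	\exists e \Box \forall x \bigl(A(x) \to \exists y (\{e\}(x) = y \land A'(x, y)) \bigr).
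\]
\end{lem}
\begin{proof}
Write the second formula as $\exists e \Box E(e)$.
Assume $\Box E(e)$ and $\Box A(x)$.
Then $\{e\}(x) = y$ for some $y$.
By Fact \ref{Basic}.2 we have $\Box(\{e\}(x) = y)$, and hence $\Box A'(x, y)$.
Thus $\EA \vdash \Box E(e) \to \forall x (\Box A \to \exists y \Box A')$.
By \textsc{Nec} and the $\mathbf{S4}$ axioms, the second formula implies the first.

For the converse, put
\begin{align*}
	D(z) & :\equiv \exists x (z = \langle 0, x \rangle \land A(x)) \lor \exists x \exists y (z = \langle 1, x, y \rangle \land A'(x, y)), \\
	\varphi(P) & :\equiv \forall x \bigl(P(\langle 0, x \rangle) \to \exists y P(\langle 1, x, y \rangle) \bigr).
\end{align*}
The first formula is equivalent to $\Box \varphi(\Box D)$, so by $\CP$ it implies $\exists r \Box \All_r(D, \varphi)$.
Let $g(r)$ be a program which, on input $x$, searches for a $y$ with $\langle 1, x, y \rangle \in \cl_r(\{\langle 0, x \rangle\})$.
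If $\All_r(D, \varphi)$ and $A(x)$ hold, then this closure is contained in $D$ and satisfies $\varphi$.
So the search succeeds, and its result satisfies $A'(x, y)$.
Thus $\PA \vdash \All_r(D, \varphi) \to E(g(r))$.
By \textsc{Nec}, $\Box \All_r(D, \varphi)$ implies $\Box E(g(r))$.
\end{proof}

The first clause of the next lemma parallels Goodman's comparison of Flagg's and Kleene's realizabilities (\cite{Goo86}).

\begin{lem}\label{Godel}\leavevmode
\begin{enumerate}
	\item $\EMA \vdash A^\Box \leftrightarrow \exists x \Box (x \rz A)$ for every arithmetical $A$.
	\item $\EMA \vdash N^\Box \leftrightarrow \Box N$ for every negative $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Both clauses are proved by induction on formulas, and the atomic cases follow from Fact \ref{Basic}.2.

1. The cases of $\land$, $\lor$ and $\exists$ follow by pairing, since equations and inequations between primitive recursive terms are equivalent to their necessitations.
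By the induction hypothesis, $(A \to A')^\Box$ is equivalent to
\[
	\Box \forall y \bigl(\Box (y \rz A) \to \exists z \Box (z \rz A') \bigr).
\]
By Lemma \ref{EECT}, this is equivalent to $\exists x \Box (x \rz (A \to A'))$.
The case of $\forall$ is the same, with $0 = 0$ as the antecedent.

2. For $\land$ and $\forall$, use that $\EA$ proves $\Box N \land \Box N' \leftrightarrow \Box (N \land N')$ and $\Box \forall x \Box N \leftrightarrow \Box \forall x N$.
For $\to$, we need $\Box(\Box N \to \Box N') \leftrightarrow \Box(N \to N')$.
The implication from right to left holds in $\mathbf{S4}$.
The other follows from Lemma \ref{EECT} with vacuous $x$ and $y$.
\end{proof}

We now prove our second main result.

\begin{thm}\label{BE}\leavevmode
\begin{enumerate}
	\item For every $\LB$-formula $\varphi$, there is an arithmetical formula $\varphi^\flat$ with the same free variables such that $\EMA \vdash \Box \varphi \leftrightarrow (\varphi^\flat)^\Box$.
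	\item For every set $\Gamma \cup \{A\}$ of arithmetical sentences, $\MA + \Gamma \vdash A$ if and only if $\EMA + \Gamma^\Box \vdash A^\Box$.
	\item The map $\MA + \Gamma \mapsto \EMA + \Gamma^\Box$ is an isomorphism from the lattice of extensions of $\MA$ onto the lattice of extensions of $\EMA$.
	\item $\MA + \Gamma$ has $\DP$ \textup{(}resp.~$\EP$\textup{)} if and only if $\EMA + \Gamma^\Box$ has $\MDP$ \textup{(}resp.~$\MEP$\textup{)}.
\end{enumerate}
\end{thm}
\begin{proof}
1. Let $N(r)$ be a negative formula classically equivalent to $C_\varphi(r)$, and let $\varphi^\flat :\equiv \exists r N(r)$.
By Lemma \ref{Godel}.2, $(\varphi^\flat)^\Box$ is equivalent to $\exists r \Box C_\varphi(r)$.
Apply Theorem \ref{NF}.

2. If $\Gamma$ is empty, then
\begin{align*}
	\MA \vdash A & \iff \PA \vdash \overline{n} \rz A \text{ for some } n && \text{(Fact \ref{Troelstra})} \\
	& \iff \EMA \vdash \overline{n} \rz A \text{ for some } n && \text{(Corollary \ref{Char}.2)} \\
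	& \iff \EMA \vdash \exists x \Box (x \rz A) && \text{(\textsc{Nec} and Theorem \ref{Class})} \\
	& \iff \EMA \vdash A^\Box && \text{(Lemma \ref{Godel}.1)}.
\end{align*}
In general, $\MA + \Gamma \vdash A$ if and only if $\MA \vdash A' \to A$ for some finite conjunction $A'$ of members of $\Gamma$.
By the case just proved, this holds if and only if $\EMA \vdash A'^\Box \to A^\Box$ for some such $A'$.
By Fact \ref{Basic}.3, the latter is equivalent to $\EMA + \Gamma^\Box \vdash A^\Box$.

3. By Clause 2, $\MA + \Gamma$ is contained in $\MA + \Delta$ if and only if $\EMA + \Gamma^\Box$ is contained in $\EMA + \Delta^\Box$.
So the map is a well-defined order embedding.
Any axiom $\varphi$ of an extension of $\EMA$ can be replaced by $\Box \varphi$, and hence, by Clause 1, by $(\varphi^\flat)^\Box$.
So the map is onto.

4. Let $S = \MA + \Gamma$ and $T = \EMA + \Gamma^\Box$.
Suppose that $S$ has $\DP$ and $T \vdash \Box \varphi \lor \Box \psi$.
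By Clauses 1 and 2, $S \vdash \varphi^\flat \lor \psi^\flat$.
Then $S$ proves $\varphi^\flat$ or $\psi^\flat$, and so $T$ proves $\varphi$ or $\psi$.
Conversely, suppose that $T$ has $\MDP$ and $S \vdash A \lor A'$.
By Clause 2 and Fact \ref{Basic}.2, $T \vdash \Box A^\Box \lor \Box A'^\Box$.
Then $T$ proves $A^\Box$ or $A'^\Box$, and so $S$ proves $A$ or $A'$.
For $\EP$ and $\MEP$, the argument is the same with $\exists$ in place of $\lor$, because G\"odel's translation commutes with $\exists$ and with the substitution of numerals.
\end{proof}

Theorems \ref{Class} and \ref{BE}, together with the three theorems named in Figure \ref{Fig1}, give all the equivalences displayed there.

\section{Problems}

Our Blok--Esakia theorem starts from $\MA$, and its proof depends on Kleene's realizability being read classically.
We do not know whether a weaker intuitionistic theory can take the place of $\MA$.

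\begin{prob}
Is there an extension of $\EA$ into which G\"odel's translation embeds $\HA$ faithfully, and in which every formula $\Box \varphi$ is equivalent to a translated formula?
Is there one for $\HA$ with the extended Church's thesis but without Markov's principle?
\end{prob}

An item has only numerical parameters, which is why a set of items can be r.e.
Our construction therefore does not directly apply when set variables occur free in the scope of $\Box$.

\begin{prob}
Do epistemic second-order arithmetic and epistemic set theory have $\MDP$ and the numerical $\MEP$ in the presence of $\ECT$?
\end{prob}

Finally, $\ECT$ and $\WMT$ might have consequences at the level of propositional schemes.

\begin{prob}
Is $\mathbf{S4}$ the set of propositional modal formulas all of whose $\LB$-instances are provable in $\EA + \ECT + \WMT$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ale15}
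S.~A. Alexander.
Fast-collapsing theories.
\textit{Studia Logica}, 103:53--73, 2015.

\bibitem{BC}
G.~Bezhanishvili and L.~Carai.
Failure of the Blok--Esakia theorem in the monadic setting.
arXiv:2405.09401, 2024.

\bibitem{Blo76}
W.~J. Blok.
\textit{Varieties of interior algebras}.
PhD thesis, University of Amsterdam, 1976.

\bibitem{Car00}
T.~J. Carlson.
Knowledge, machines, and the consistency of Reinhardt's strong mechanistic thesis.
\textit{Annals of Pure and Applied Logic}, 105:51--82, 2000.

\bibitem{Esa76}
L.~Esakia.
On modal companions of superintuitionistic logics (in Russian).
In \textit{VII Soviet Symposium on Logic}, Kiev, 1976.

\bibitem{Fla85}
R.~C. Flagg.
Church's thesis is consistent with epistemic arithmetic.
In S.~Shapiro, editor, \textit{Intensional Mathematics}, pages 121--172. North-Holland, 1985.

\bibitem{FF86}
R.~C. Flagg and H.~Friedman.
Epistemic and intuitionistic formal systems.
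\textit{Annals of Pure and Applied Logic}, 32:53--60, 1986.

\bibitem{Fri75}
H.~Friedman.
The disjunction property implies the numerical existence property.
\textit{Proceedings of the National Academy of Sciences of the USA}, 72:2877--2878, 1975.

\bibitem{FS89}
H.~Friedman and M.~Sheard.
The equivalence of the disjunction and existence properties for modal arithmetic.
\textit{The Journal of Symbolic Logic}, 54:1456--1459, 1989.

\bibitem{Goo84}
N.~D. Goodman.
Epistemic arithmetic is a conservative extension of intuitionistic arithmetic.
\textit{The Journal of Symbolic Logic}, 49:192--203, 1984.

\bibitem{Goo86}
N.~D. Goodman.
Flagg realizability in arithmetic.
\textit{The Journal of Symbolic Logic}, 51:387--392, 1986.

\bibitem{Gua79}
D.~Guaspari.
Partially conservative extensions of arithmetic.
\textit{Transactions of the American Mathematical Society}, 254:47--68, 1979.

\bibitem{HH00}
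V.~Halbach and L.~Horsten.
Two proof-theoretic remarks on EA + ECT.
\textit{Mathematical Logic Quarterly}, 46:461--466, 2000.

\bibitem{Kle45}
S.~C. Kleene.
On the interpretation of intuitionistic number theory.
\textit{The Journal of Symbolic Logic}, 10:109--124, 1945.

\bibitem{KO}
T.~Kurahashi and M.~Okuda.
Disjunction and existence properties in modal arithmetic.
arXiv:2110.02576, 2021.

\bibitem{Rei85}
W.~N. Reinhardt.
The consistency of a variant of Church's thesis with an axiomatic theory of an epistemic notion.
\textit{Revista Colombiana de Matem\'aticas}, 19:177--200, 1985.

\bibitem{Rei86}
W.~N. Reinhardt.
Epistemic theories and the interpretation of G\"odel's incompleteness theorems.
\textit{Journal of Philosophical Logic}, 15:427--474, 1986.

\bibitem{RW16}
B.~G. Rin and S.~Walsh.
Realizability semantics for quantified modal logic: generalizing Flagg's 1985 construction.
\textit{The Review of Symbolic Logic}, 9:752--809, 2016.

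\bibitem{Sha85}
S.~Shapiro.
Epistemic and intuitionistic arithmetic.
In S.~Shapiro, editor, \textit{Intensional Mathematics}, pages 11--46. North-Holland, 1985.

\bibitem{Tai67}
W.~W. Tait.
Intensional interpretations of functionals of finite type I.
\textit{The Journal of Symbolic Logic}, 32:198--212, 1967.

\bibitem{Tro73}
A.~S. Troelstra, editor.
\textit{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}.
Lecture Notes in Mathematics 344. Springer, 1973.

\end{thebibliography}

\end{document}
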